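\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,colonequals,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\subset}{\subseteq}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\vnorm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title{The Robust Periodic Isoperimetric Problem\\ of Khot and Moshkovitz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
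We describe the near minimizers of a periodic isoperimetric problem of Khot and Moshkovitz. They are locally close to periodic half spaces, with bounds that do not depend on the dimension, but they cannot be list decoded.

Let $\Omega\subset\R^{n}$ satisfy $-\Omega=\Omega^{c}$ and $\Omega+v=\Omega^{c}$ for each standard basis vector $v$. The least possible surface area of $\Omega$ per unit cube is $\sqrt{n}$. It is attained by the periodic half spaces $\{x\colon\sin(\pi\ip{\sigma}{x})\geq0\}$ with $\sigma\in\{-1,1\}^{n}$. Suppose the surface area is at most $(1+\delta)\sqrt{n}$. We show that in a Gaussian neighborhood of a typical point $x$, the set $\Omega$ agrees with a translate of a periodic half space, up to an error $O(\sqrt{\delta\log(e/\delta)})$. The sign vector $\sigma(x)$ of this half space changes in an expected fraction $O(R\delta\log(e/\delta))$ of its coordinates when $x$ is perturbed by Gaussian noise of size $R/\sqrt{n}$, $R\geq1$. Both bounds are optimal except for the logarithm. On the other hand, we construct sets of surface area at most $(1+\delta)\sqrt{n}$ that have exponentially small correlation with every function of $c\delta^{2}n$ periodic half spaces. A single sign vector can be recovered when $\delta\ll1/(\sqrt{n}\log n)$, and it cannot when $\delta=2/\sqrt{n}$.

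The problem arose in an approach to the Unique Games Conjecture. Our results show that the most direct way of completing that approach fails. They do not give a new hardness result.
\end{abstract}
\maketitle

\section{Introduction}\label{secintro}

The Unique Games Conjecture of Khot \cite{khot02} concerns the difficulty of approximately solving two-term linear equations. Its consequences are often derived from isoperimetric inequalities \cite{kkmo07}.

\begin{definition}[\textbf{Gap Unique Games Problem}]
Let $p$ be a prime and let $0<s<c<1$. An instance of $\mathrm{GapUG}_{p}(c,s)$ is a list of equations of the form $x_{i}-x_{j}=a_{ij}$ over $\Z/p\Z$. We must distinguish lists for which some assignment satisfies a fraction $c$ of the equations from lists for which no assignment satisfies more than a fraction $s$.
\end{definition}

Khot conjectured that for each $\epsilon>0$ there is a $p$ for which $\mathrm{GapUG}_{p}(1-\epsilon,\epsilon)$ is NP-hard. A proof appeared in a preprint of September 2026 \cite{openai26}. Ten years earlier, Khot and Moshkovitz \cite{km16} proposed a geometric approach to the case $p=2$. They encode a vector of signs by a periodic subset of Euclidean space, which they call the real code, and they test the encoding by measuring its surface area. To analyze such a test, one has to know which sets pass it. That question is the subject of this paper.

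\subsection{The Khot-Moshkovitz Problem for Periodic Sets}

Let $v_{1},\ldots,v_{n}$ be the standard basis of $\R^{n}$. We identify sets that differ by a set of measure zero.

\begin{definition}[\textbf{Periodic Set}]
A measurable set $\Omega\subset\R^{n}$ is \textit{antiperiodic} if $\Omega+v_{j}=\Omega^{c}$ for all $1\leq j\leq n$. Following \cite{heilman17}, it is \textit{periodic} if in addition $-\Omega=\Omega^{c}$. We always write $f\colonequals1_{\Omega}-1_{\Omega^{c}}$.
\end{definition}

\begin{definition}[\textbf{Periodic Half Space}]
The periodic half space with sign vector $\sigma\in\{-1,1\}^{n}$ is
$$B_{\sigma}\colonequals\{x\in\R^{n}\colon\sin(\pi\ip{\sigma}{x})\geq0\}.$$
\end{definition}

\begin{definition}[\textbf{Surface Area}]
Let $\Omega$ be an antiperiodic set of locally finite perimeter, with reduced boundary $\partial\Omega$ and exterior unit normal $N$. Define
$$A(\Omega)\colonequals\int_{[0,1)^{n}\cap\partial\Omega}dx,$$
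where $dx$ is $(n-1)$-dimensional Hausdorff measure.
\end{definition}

Throughout, $X$ is uniform in $[0,2)^{n}$, and $Y\in\R^{n}$ is an independent standard Gaussian vector. The letters $c,C$ denote positive absolute constants, which may change from line to line. Counting the crossings of $\partial\Omega$ by a segment gives
\begin{equation}\label{crofton}
\P(f(X)\neq f(X+\epsilon Y))\leq\sqrt{2/\pi}\,\epsilon A(\Omega),\qquad\forall\,\epsilon>0.
\end{equation}
So, sets of small surface area are noise stable. Khot and Moshkovitz use a Gaussian $X$ rather than a uniform $X$. Remark \ref{rkgauss} compares the two choices.

We have $A(B_{\sigma})=\sqrt{n}$. Heilman showed that this is the least possible value.

\begin{theorem}[{\cite[Section 3]{heilman17}}]\label{heilthm}
Let $\Omega$ be a periodic set with smooth boundary. Then
$$A(\Omega)\geq\sqrt{n}+\int_{[0,1)^{n}\cap\partial\Omega}\Big(1-\frac{\vnorm{N(x)}_{1}}{\sqrt{n}}\Big)dx.$$
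\end{theorem}

He also proved the Gaussian version of this inequality, less a factor $1-6\cdot10^{-9}$. As he points out, the application in \cite{km16} needs a robust statement. The analysis in \cite{km16} treats sets that are close to \textit{real code juntas}, that is, to functions of a bounded number of periodic half spaces. This leaves the following problem; see also the discussion in \cite[Section 1]{em20}.

\begin{problem}[\textbf{Robust Periodic Isoperimetry}]\label{prob1}
Let $K>1$, and let $\Omega$ be a periodic set with $A(\Omega)\leq K\sqrt{n}$. In what sense must $\Omega$ resemble a periodic half space, uniformly in $n$? In particular, must it correlate with a real code junta?
\end{problem}

When $K$ is near $1$, Theorem \ref{heilthm} says that $\sqrt{n}N(x)$ is usually near some vector of signs. It does not relate the vectors at different points $x$, and there are $2^{n}$ possibilities at each point.

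\subsection{Our Contribution}

We show that the resemblance in Problem \ref{prob1} holds locally and fails globally. The natural length scale is $1/\sqrt{n}$, since the perturbation $RY/\sqrt{n}$ crosses about $R$ of the hyperplanes bounding $B_{\sigma}$.

\begin{theorem}[\textbf{Main Theorem; Local Decoding}]\label{mainthm}
Let $n\geq2$ and $0<\delta\leq1$. Let $\Omega\subset\R^{n}$ be an antiperiodic set with $A(\Omega)\leq(1+\delta)\sqrt{n}$. Then there are measurable functions $\theta\colon\R^{n}\to\R$ and $\sigma\colon\R^{n}/\Z^{n}\to\{-1,1\}^{n}$ such that, for all $R\geq1$,
\begin{equation}\label{main1}
\P\left(f\Big(X+\frac{RY}{\sqrt{n}}\Big)\neq\sign\sin\Big(\theta(X)+\pi\Big\langle\sigma(X),\frac{RY}{\sqrt{n}}\Big\rangle\Big)\right)\leq CR^{3/2}\sqrt{\delta\log(e/\delta)},
\end{equation}
\begin{equation}\label{main2}
\frac{1}{n}\,\E\vnorm{\sigma\Big(X+\frac{RY}{\sqrt{n}}\Big)-\sigma(X)}_{2}^{2}\leq CR\,\delta\log(e/\delta).
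\end{equation}
\end{theorem}

Inequality \eqref{main1} says that near a typical point, the sheets of $\partial\Omega$ are nearly flat, parallel and equally spaced. Inequality \eqref{main2} says that their sign vector persists across almost $1/\delta$ sheets. Except for the logarithm, the dependence on $\delta$ in \eqref{main1} is optimal, as is the dependence on both $R$ and $\delta$ in \eqref{main2}. See Proposition \ref{sharpprop}.

Choosing $R=\sqrt{n}$ gives a global statement.

\begin{cor}[\textbf{Unique Decoding}]\label{globalcor}
Under the assumptions of Theorem \ref{mainthm}, there is a $\sigma^{*}\in\{-1,1\}^{n}$ such that
\begin{equation}\label{global}
\frac{1}{\sqrt{n}}\int_{[0,1)^{n}\cap\partial\Omega}\min_{\pm}\vnorm{N(x)\pm\frac{\sigma^{*}}{\sqrt{n}}}_{2}^{2}dx\leq C\sqrt{n}\,\delta\log(e/\delta).
\end{equation}
\end{cor}

So $\Omega$ essentially encodes one vector when $\delta\ll1/(\sqrt{n}\log n)$. By Proposition \ref{sharpprop}, this is false when $\delta=2/\sqrt{n}$. For larger $\delta$, even a long list of vectors does not suffice.

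\begin{theorem}[\textbf{Failure of List Decoding}]\label{listthm}
There is a constant $c_{0}>0$ with the following property. Let $0<\delta\leq1$, and suppose $m\colonequals\lfloor c_{0}\delta^{2}n\rfloor\geq1$. Then there is a periodic set $\Omega\subset\R^{n}$ with $A(\Omega)\leq(1+\delta)\sqrt{n}$ such that:
\begin{itemize}
\item[(i)] $\R^{n}/\Z^{n}$ is partitioned into $2^{m}$ cells of equal measure, and $\Omega$ agrees with a periodic half space on each cell. The sign vectors $\sigma,\sigma'$ of two different cells satisfy $\abs{\ip{\sigma}{\sigma'}}\leq n/2$.
\item[(ii)] For all $d\geq1$, all $k_{1},\ldots,k_{d}\in\Z^{n}$, and all Borel $G\colon(\R/2\Z)^{d}\to[-1,1]$,
$$\abs{\E f(X)G(\ip{k_{1}}{X},\ldots,\ip{k_{d}}{X})}\leq2^{d-m}.$$
\end{itemize}
\end{theorem}

Part (ii) applies to every function of $d$ periodic half spaces. So, the second question of Problem \ref{prob1} has a negative answer for every $K>1$.

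For large $K$, a weaker local statement survives. Its proof is short, and its dependence on $K$ is optimal.

\begin{theorem}[\textbf{Local Correlation}]\label{largethm}
Let $\Omega$ be an antiperiodic set with $A(\Omega)\leq K\sqrt{n}$. Let $\epsilon\colonequals1/(4K\sqrt{n})$. Then
$$\E_{X}\max_{\sigma\in\{-1,1\}^{n}}\E_{Y}\Big[f(X+\epsilon Y)\frac{\ip{\sigma}{Y}}{\sqrt{n}}\Big]\geq\frac{1}{4K}.$$
\end{theorem}

A verifier measures noise sensitivity rather than surface area. The Main Theorem extends to this setting, with no regularity assumption on $\Omega$.

\begin{cor}[\textbf{Noise Stability Version}]\label{noisecor}
Let $n\geq2$, let $\epsilon,\delta>0$, and suppose $\delta_{1}\colonequals\delta+(\epsilon\sqrt{n})^{1/2}\leq1$. Let $\Omega$ be an antiperiodic set with
$$\P(f(X)\neq f(X+\epsilon Y))\leq(1+\delta)\sqrt{2/\pi}\,\epsilon\sqrt{n}.$$
Then the conclusion of Theorem \ref{mainthm} holds with $\delta_{1}$ in place of $\delta$.
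\end{cor}

\begin{remark}\label{rkgauss}
Let $\gamma_{n}$ be the standard Gaussian density and let $p_{1}(t)\colonequals\sum_{z\in\Z}\gamma_{1}(t+z)$. Then $\abs{p_{1}-1}\leq54\cdot10^{-10}$ by \cite[Section 3]{heilman17}. Let $F\colon\R^{n}\to\R^{n}$ apply $t\mapsto\int_{0}^{t}p_{1}$ to each coordinate. This map takes periodic sets to periodic sets. It multiplies the area element at $x$ by at most $(\min p_{1})^{-1}\prod_{j}p_{1}(x_{j})$. So, if $\int_{\partial\Omega}\gamma_{n}(x)dx\leq(1+\delta)\sqrt{n}$ with $\delta\leq1/2$, then Theorem \ref{mainthm} applies to $F(\Omega)$ with parameter $\delta+2\cdot10^{-8}$.
\end{remark}

\begin{remark}
We do not decide whether the reduction of \cite{km16} is sound, since it has other tests besides the surface area test. Theorem \ref{listthm} shows that the surface area test alone cannot reduce its analysis to the case of real code juntas. We also do not know if the logarithm in Theorem \ref{mainthm} is necessary, and we do not claim that the power of $R$ in \eqref{main1} is optimal.
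\end{remark}

\subsection{Background on Robust Gaussian Isoperimetry}

Without periodicity, near minimizers are globally close to minimizers. Mossel and Neeman \cite{mn15} and Eldan \cite{eldan15} showed that a set of nearly optimal Gaussian noise stability is close to one half space, with bounds independent of the dimension. Barchiesi, Brancolini and Julin \cite{bbj17} found the sharp estimate for Gaussian surface area. Theorem \ref{listthm} shows that these results have no direct periodic analogue. The reason is that switching between two minimizers costs only $O(1)$ surface area, while the minimum is $\sqrt{n}$.

For sets whose noise sensitivity is within a constant factor of optimal, Mossel and Neeman \cite{mn16} proved correlation with a half space after a random restriction. Theorem \ref{largethm} follows their point of view. Periodicity adds the conclusion that the direction can be taken in $\{-1,1\}^{n}$.

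\subsection{Method of Proof of the Main Result}

We begin with the projection argument of \cite{heilman17}, keeping all of its error terms. It shows that in some coordinate direction, most lines meet $\partial\Omega$ once per unit length. On such a line, $f$ is a square wave. Its phase defines a function $U$, with values mostly in the unit circle, such that $f=\sign\operatorname{Im}U$ on most of $\R^{n}$.

We then estimate how quickly $U$ decorrelates along a random line, in two ways. First, $U$ is antiperiodic in every coordinate, so it has no low frequencies. It therefore decorrelates at least as quickly as a plane wave $e^{i\pi\ip{\sigma}{x}}$. Second, the change of phase along the line is an average of Gaussian random variables, each of nearly the same variance as for a plane wave. By Jensen's inequality, $U$ decorrelates at most as quickly as a plane wave. So, Jensen's inequality is nearly an equality, and the gradient of the phase is nearly constant on short segments.

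Finally, this gradient is close to a multiple of a sign vector, and squared distance is a metric on $\{-1,1\}^{n}$. The errors on consecutive short segments therefore add linearly, which gives \eqref{main2}.

\subsection{Other Related Work}

Feige, Kindler and O'Donnell \cite{fko07} related periodic foams to parallel repetition. Using an idea of Raz \cite{raz11}, Kindler, O'Donnell, Rao and Wigderson \cite{korw08} constructed foams of nearly least area; see also \cite{ak09}. Their foam is the main ingredient of Theorem \ref{listthm}. Subadditivity of noise sensitivity along a path was used by Kindler and O'Donnell \cite{ko12}. The passage from noise sensitivity to surface area in Corollary \ref{noisecor} is adapted from Neeman \cite{neeman14}. In fixed dimension, rigidity theorems that allow the rigid motion to change across a small interface are familiar in elasticity \cite{cgp07}.

\section{The Phase of a Periodic Set}\label{secphase}

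In this section and the next, $\Omega$ satisfies the assumptions of Theorem \ref{mainthm}. We use the standard facts on restrictions of functions of bounded variation to lines \cite[Section 3.11]{afp00}.

Let $\mu$ be the measure $n^{-1/2}dx$ on $[0,1)^{n}\cap\partial\Omega$, so that its mass is at most $1+\delta$. For $1\leq j\leq n$, let $s_{j}\colonequals\sqrt{n}\abs{N_{j}}$, and let $M_{j}(x)$ be the number of points of $\partial\Omega$ in $x+[0,1)v_{j}$. For almost every $x$, these points are exactly the jumps of $f$ on this segment. Since $f(x+v_{j})=-f(x)$, the number $M_{j}(x)$ is odd. By the area formula, for any nonnegative $\Z^{n}$-periodic Borel function $g$,
\begin{equation}\label{area}
\E\sum_{y\in\partial\Omega\cap(X+[0,1)v_{j})}g(y)=\int gs_{j}\,d\mu.
\end{equation}

\begin{lemma}[\textbf{Deficit Bound}]\label{deflemma}
$$\frac{1}{n}\sum_{j=1}^{n}\Big(\int(s_{j}-1)^{2}d\mu+2\,\E[M_{j}(X)-1]\Big)\leq2\delta.$$
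\end{lemma}
\begin{proof}
We have $\sum_{j}s_{j}^{2}=n$, and $\int s_{j}\,d\mu=\E M_{j}(X)$ by \eqref{area}. So, the left side equals $2\int d\mu-2$.
\end{proof}

All terms in Lemma \ref{deflemma} are nonnegative. After permuting the coordinates, we may therefore assume that $s\colonequals s_{n}$ and $M\colonequals M_{n}$ satisfy
\begin{equation}\label{choice}
\int(s-1)^{2}d\mu+2\,\E[M(X)-1]\leq2\delta.
\end{equation}
In particular, $\P(M(X)\neq1)\leq\delta/2$.

Call $x$ \textit{good} if $M(x)=1$ and if $s\geq1/2$ at the unique point $y$ of $\partial\Omega$ in $x+[0,1)v_{n}$. This property only depends on the line $x+\R v_{n}$. Let $\Gamma$ be the set of good points of $\partial\Omega$. Define
$$\zeta(x)\colonequals\frac{N(y)}{\sqrt{n}\,N_{n}(y)}\quad\text{if $x$ is good},\qquad\zeta(x)\colonequals0\quad\text{otherwise}.$$
Let $\sigma(x)$ be the vector of signs of the coordinates of $\zeta(x)$, where $\sign0\colonequals1$. Both $\zeta$ and $\sigma$ are $\Z^{n}$-periodic and do not depend on $x_{n}$. At good points, $\vnorm{\zeta(x)}_{2}=1/s(y)\leq2$.

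\begin{lemma}\label{zetalemma}
We have $\mu(\Gamma^{c})\leq8\delta$, and
$$\E\vnorm{\zeta(X)}_{2}^{2}\leq1+11\delta,\qquad\E\vnorm{\zeta(X)-\sigma(X)/\sqrt{n}}_{2}^{2}\leq21\delta.$$
\end{lemma}
\begin{proof}
First, $\mu(s<1/2)\leq4\int(s-1)^{2}d\mu$. By \eqref{area}, the rest of $\Gamma^{c}$ has measure at most $2\,\E[M1_{\{M\geq3\}}]\leq3\,\E[M-1]$. So $\mu(\Gamma^{c})\leq8\delta$ by \eqref{choice}. Similarly,
$$\P(X\text{ is not good})\leq\P(M\geq3)+\int_{\{s<1/2\}}s\,d\mu\leq5\delta.$$
Using \eqref{area} and the identity $1/s=2-s+(s-1)^{2}/s$,
$$\E\vnorm{\zeta(X)}_{2}^{2}=\int_{\Gamma}\frac{d\mu}{s}\leq2(1+\delta)-(1-5\delta)+4\delta=1+11\delta.$$
At good points, $\sqrt{n}\abs{\zeta_{j}}=s_{j}/s$. So, by \eqref{area}, Lemma \ref{deflemma} and \eqref{choice},
\begin{align*}
\E\vnorm{\zeta(X)-\frac{\sigma(X)}{\sqrt{n}}}_{2}^{2}
&\leq5\delta+\int_{\Gamma}\frac{1}{ns}\sum_{j=1}^{n}(s_{j}-s)^{2}d\mu\\
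&\leq5\delta+4\int\Big((s-1)^{2}+\frac{1}{n}\sum_{j=1}^{n}(s_{j}-1)^{2}\Big)d\mu\leq21\delta.\qedhere
\end{align*}
\end{proof}

\begin{definition}[\textbf{Phase}]
Define
$$U(x)\colonequals\frac{i\pi}{2}\int_{0}^{1}f(x+tv_{n})e^{-i\pi t}dt,\qquad x\in\R^{n}.$$
\end{definition}

Since $\int_{0}^{1}\abs{\cos(\pi t+a)}dt=2/\pi$ for every $a\in\R$, we have $\abs{U}\leq1$. The integrand has period one in $t$, and $f$ is antiperiodic. So
\begin{equation}\label{equiv}
U(x+tv_{n})=e^{i\pi t}U(x),\qquad U(x+v_{j})=-U(x),\qquad\forall\,t\in\R,\ 1\leq j\leq n.
\end{equation}
For almost every $x$ with $M(x)=1$, there is a number $\theta(x)\in[0,2\pi)$ such that $f(x+tv_{n})=\sign\sin(\theta(x)+\pi t)$ for almost every $t$. Evaluating the integral gives
\begin{equation}\label{square}
U=e^{i\theta}\quad\text{and}\quad f=\sign\operatorname{Im}U\qquad\text{almost everywhere on }\{M=1\}.
\end{equation}
Set $\theta\colonequals0$ elsewhere.

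We now follow $U$ along a random line. For $t\in\R$, define
$$X_{t}\colonequals X+\frac{tY}{\pi\sqrt{n}},\qquad Z_{t}\colonequals\ip{\zeta(X_{t})}{Y},\qquad\Theta_{t}\colonequals\int_{0}^{t}Z_{u}\,du.$$
Given $Y$, each $X_{t}$ is uniform modulo $2\Z^{n}$. So, the process $(Z_{t})_{t\in\R}$ is stationary.

\begin{lemma}[\textbf{Change of Phase}]\label{pathlemma}
For all $t>0$,
$$\E\abs{U(X_{t})-e^{i\Theta_{t}}U(X)}\leq8\delta t.$$
\end{lemma}
\begin{proof}
The distributional gradient $Df$ is the measure $-2N\,dx$ on $\partial\Omega$. Differentiating the definition of $U$ expresses $DU$ as an average of translates of $Df$. Split $Df$ into its restrictions to $\Gamma$ and to $\partial\Omega\setminus\Gamma$.

By the area formula, the first restriction contributes an absolutely continuous measure to $DU$. Its density vanishes at points that are not good. At a good point $x$, with $y=x+t_{0}v_{n}\in\partial\Omega$ and $0\leq t_{0}<1$, the density is $-i\pi e^{-i\pi t_{0}}N(y)/\abs{N_{n}(y)}$. By \eqref{square}, $U(x)=-e^{-i\pi t_{0}}\sign N_{n}(y)$. Therefore
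\begin{equation}\label{DU}
DU=i\pi\sqrt{n}\,U\zeta+\beta,
\end{equation}
where $\beta$ is the contribution of $\partial\Omega\setminus\Gamma$. For any $w\in\R^{n}$, the total variation of $\ip{\beta}{w}$ per unit cube is at most $\pi\sqrt{n}\int_{\Gamma^{c}}\abs{\ip{N}{w}}d\mu$.

Fix $Y$ and let $w\colonequals Y/(\pi\sqrt{n})$. For almost every $X$, the function $u\mapsto U(X_{u})$ has locally bounded variation, and $u\mapsto e^{-i\Theta_{u}}$ is Lipschitz. By \eqref{DU}, the derivative of their product is $e^{-i\Theta_{u}}$ times the slice of $\ip{\beta}{w}$ on this line. Integrating over $0<u<t$ and averaging over $X$,
$$\E_{X}\abs{e^{-i\Theta_{t}}U(X_{t})-U(X)}\leq t\int_{\Gamma^{c}}\abs{\ip{N}{Y}}d\mu.$$
Now average over $Y$ and use Lemma \ref{zetalemma}.
\end{proof}

\section{Local Version of the Robust Isoperimetric Problem}

We measure the oscillation of $Z$, $\zeta$ and $\sigma$ by
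$$\omega(t)\colonequals\E(Z_{t}-Z_{0})^{2},\quad V(t)\colonequals\E\vnorm{\zeta(X_{t})-\zeta(X)}_{2}^{2},\quad H(t)\colonequals\frac{1}{n}\E\vnorm{\sigma(X_{t})-\sigma(X)}_{2}^{2}.$$

\begin{lemma}\label{comparelemma}
The functions $V$ and $H$ are nondecreasing in $\abs{t}$. For all $t,u\geq0$,
\begin{itemize}
\item[(i)] $V(t)\leq\omega(t)\leq3V(t)$,
\item[(ii)] $H(t)\leq3V(t)+126\delta$ and $V(t)\leq3H(t)+126\delta$,
\item[(iii)] $H(t+u)\leq H(t)+H(u)$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $\zeta(x)=\sum_{k\in\Z^{n}}a_{k}e^{2\pi i\ip{k}{x}}$ with $a_{k}\in\mathbb{C}^{n}$, and let $b_{k}\colonequals2tk/\sqrt{n}$. By Plancherel's theorem and Gaussian integration by parts,
\begin{align*}
V(t)&=2\sum_{k}\vnorm{a_{k}}_{2}^{2}\big(1-e^{-\vnorm{b_{k}}_{2}^{2}/2}\big),\\
\omega(t)&=2\sum_{k}\E\abs{\ip{a_{k}}{Y}}^{2}(1-\cos\ip{b_{k}}{Y})
=V(t)+2\sum_{k}\abs{\ip{a_{k}}{b_{k}}}^{2}e^{-\vnorm{b_{k}}_{2}^{2}/2}.
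\end{align*}
The first formula shows that $V$ is nondecreasing in $\abs{t}$, and the same argument applies to $H$. Part (i) follows from $ye^{-y/2}\leq2(1-e^{-y/2})$ for $y\geq0$. Part (ii) follows from Lemma \ref{zetalemma} and the triangle inequality. Part (iii) follows from stationarity, since $\vnorm{\sigma-\sigma'}_{2}^{2}=2\vnorm{\sigma-\sigma'}_{1}$ for all $\sigma,\sigma'\in\{-1,1\}^{n}$.
\end{proof}

The next lemma is the main step.

\begin{lemma}[\textbf{Rigidity on Short Segments}]\label{keylemma}
Let $r\colonequals\frac{1}{4}(\log(e/\delta))^{-1/2}$. Then
$$V(r/2)\leq C\delta/r.$$
\end{lemma}
\begin{proof}
We first bound $\E(1-\cos\Theta_{r})$ from below. By \eqref{equiv}, $U(x)=\sum_{k}\widehat{U}(k)e^{i\pi\ip{k}{x}}$, where the sum is over $k\in\Z^{n}$ with all coordinates odd. Each such $k$ has $\vnorm{k}_{2}^{2}\geq n$. Also $\E\abs{U(X)}^{2}\geq1-\delta$ by \eqref{square}. So
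$$\E\abs{U(X_{r})-U(X)}^{2}=2\sum_{k}|\widehat{U}(k)|^{2}\big(1-e^{-r^{2}\vnorm{k}_{2}^{2}/(2n)}\big)\geq2(1-\delta)(1-e^{-r^{2}/2}).$$
Since $\abs{U}\leq1$,
$$\abs{U(X_{r})-U(X)}^{2}\leq\abs{e^{i\Theta_{r}}-1}^{2}+4\abs{U(X_{r})-e^{i\Theta_{r}}U(X)}.$$
Combining these inequalities with Lemma \ref{pathlemma}, and using $r\leq1$,
\begin{equation}\label{lower}
\E(1-\cos\Theta_{r})\geq1-e^{-r^{2}/2}-17\delta r.
\end{equation}

For the upper bound, define $\phi\colon\R\to\R$ by $\phi(0)=\phi'(0)=0$ and $\phi''(y)=\cos(\min(\abs{y},1))$. Then $\phi(y)-y^{2}/4$ is convex, and
\begin{equation}\label{phi}
1-\cos y\leq\phi(y)\leq1-\cos y+y^{2}1_{\{\abs{y}>1\}},\qquad\forall\,y\in\R.
\end{equation}
Indeed, $\phi''\geq\cos$ on $[-\pi,\pi]$, and then $\phi\geq\phi(\pi)\geq2$ outside this interval. The upper bound follows from $\phi(y)\leq y^{2}/2$.

Given $X$, the variable $Z_{0}$ is a centered Gaussian with variance $\vnorm{\zeta(X)}_{2}^{2}\leq4$. By concavity of $y\mapsto1-e^{-y}$ and Lemma \ref{zetalemma},
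$$\E(1-\cos(rZ_{0}))\leq1-e^{-r^{2}(1+11\delta)/2}\leq1-e^{-r^{2}/2}+6\delta r^{2}.$$
Moreover, by the choice of $r$,
$$\E(rZ_{0})^{2}1_{\{\abs{rZ_{0}}>1\}}\leq4r^{2}\,\E Y_{1}^{2}1_{\{\abs{Y_{1}}>1/(2r)\}}\leq4r^{2}e^{-1/(16r^{2})}\,\E Y_{1}^{2}e^{Y_{1}^{2}/4}\leq C\delta r^{2}.$$
So, by \eqref{phi} and \eqref{lower},
\begin{equation}\label{gap}
\E\phi(rZ_{0})-\E\phi(\Theta_{r})\leq C\delta r.
\end{equation}

Now $\Theta_{r}$ is the average of $rZ_{t}$ over $t\in[0,r]$. Jensen's inequality for $\phi(y)-y^{2}/4$ gives
$$\frac{1}{r}\int_{0}^{r}\phi(rZ_{t})dt-\phi(\Theta_{r})\geq\frac{1}{8}\int_{0}^{r}\int_{0}^{r}(Z_{t}-Z_{u})^{2}dt\,du.$$
Take expected values, using stationarity and \eqref{gap}. The set of $(t,u)\in[0,r]^{2}$ with $\abs{t-u}\geq r/2$ has area $r^{2}/4$. So, by Lemma \ref{comparelemma},
$$C\delta r\geq\frac{1}{8}\int_{0}^{r}\int_{0}^{r}\omega(\abs{t-u})dt\,du\geq\frac{r^{2}}{32}V(r/2).\qedhere$$
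\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $T\colonequals\pi R$, so that $X_{T}=X+RY/\sqrt{n}$. By Lemmas \ref{keylemma} and \ref{comparelemma}(ii), $H(r/2)\leq C\delta/r$. Since $H$ is nondecreasing and subadditive,
$$H(T)\leq\lceil2T/r\rceil H(r/2)\leq CT\delta/r^{2}\leq CR\delta\log(e/\delta).$$
This is \eqref{main2}.

By Lemma \ref{comparelemma}(i) and (ii), $\omega(t)\leq CR\delta\log(e/\delta)$ for all $0\leq t\leq T$. Using also Lemma \ref{zetalemma},
$$\E\abs{\Theta_{T}-\frac{T\ip{\sigma(X)}{Y}}{\sqrt{n}}}\leq\int_{0}^{T}\sqrt{\omega(t)}\,dt+T\sqrt{21\delta}\leq CR^{3/2}\sqrt{\delta\log(e/\delta)}.$$
Let $a\colonequals U(X_{T})$ and $b\colonequals U(X)e^{iT\ip{\sigma(X)}{Y}/\sqrt{n}}$. By Lemma \ref{pathlemma},
\begin{equation}\label{ab}
\E\abs{a-b}\leq CR^{3/2}\sqrt{\delta\log(e/\delta)}.
\end{equation}

Let $E$ be the event that $M(X)=M(X_{T})=1$, so that $\P(E^{c})\leq\delta$. On $E$ we have $\abs{a}=\abs{b}=1$. By \eqref{square}, the event in \eqref{main1} then says that $\operatorname{Im}a$ and $\operatorname{Im}b$ have different signs.

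Replace $X$ by $X+tv_{n}$, where $t$ is uniform in $[0,2)$. This does not change $E$, $\sigma(X)$, or the law of $X$ modulo $2\Z^{n}$. By \eqref{equiv}, it multiplies both $a$ and $b$ by $e^{i\pi t}$. On $E$, the probability over $t$ that the two signs differ is the angle between $a$ and $b$ divided by $\pi$, which is at most $\abs{a-b}/2$. So, the left side of \eqref{main1} is at most $\delta+\frac{1}{2}\E\abs{a-b}$, and \eqref{ab} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{globalcor}]
Let $\sigma^{*}_{j}$ be the more likely value of $\sigma_{j}(X)$. Then $\E(\sigma_{j}(X)-\sigma^{*}_{j})^{2}\leq2\operatorname{Var}\sigma_{j}(X)$. Since $\sigma$ is $\Z^{n}$-periodic, Plancherel's theorem gives
$$\E(\sigma_{j}(X+Y)-\sigma_{j}(X))^{2}\geq2(1-e^{-2\pi^{2}})\operatorname{Var}\sigma_{j}(X).$$
Use \eqref{area} with $s\geq1/2$ on $\Gamma$, and then \eqref{main2} with $R=\sqrt{n}$. We get
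$$\frac{1}{n}\int_{\Gamma}\vnorm{\sigma-\sigma^{*}}_{2}^{2}d\mu\leq\frac{2}{n}\E\vnorm{\sigma(X)-\sigma^{*}}_{2}^{2}\leq C\sqrt{n}\,\delta\log(e/\delta).$$
On $\Gamma$ we have $\vnorm{N\sign N_{n}-\sigma/\sqrt{n}}_{2}^{2}=\frac{1}{n}\sum_{j}(s_{j}-1)^{2}$, whose integral is at most $2\delta$ by Lemma \ref{deflemma}. Since $\mu(\Gamma^{c})\leq8\delta$, the triangle inequality gives \eqref{global}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{largethm}]
Let $u(x)\colonequals\E f(x+\epsilon Y)$. By \eqref{crofton}, $\E\abs{u(X)}\geq\E f(X)u(X)\geq1/2$. Since $u(x+v_{j})=-u(x)$, we have $2\abs{u(x)}\leq\int_{0}^{1}\abs{\partial_{j}u(x+tv_{j})}dt$. So $\E\abs{\partial_{j}u(X)}\geq1$ for each $j$. Finally $\E f(x+\epsilon Y)Y=\epsilon\nabla u(x)$, so the quantity to be estimated equals
$$\frac{\epsilon}{\sqrt{n}}\E\vnorm{\nabla u(X)}_{1}\geq\epsilon\sqrt{n}=\frac{1}{4K}.\qedhere$$
\end{proof}

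\begin{remark}
Let $k=(q,1,\ldots,1)$ with $q$ odd and $1\leq q\leq n$, and let $f(x)=\sign\sin(\pi\ip{k}{x})$. Then $A(\Omega)=K\sqrt{n}$ with $K=\vnorm{k}_{2}/\sqrt{n}$. For all $x$ and $\epsilon$, the vector $\E f(x+\epsilon Y)Y$ is parallel to $k$ and has length at most one. So, the quantity in Theorem \ref{largethm} is at most $\vnorm{k}_{1}/(\sqrt{n}\vnorm{k}_{2})\leq2/K$.
\end{remark}

\section{Counterexamples to the Global Version}

We glue together different periodic half spaces along a foam of small area.

\begin{lemma}[\textbf{Spherical Cubes}, \cite{korw08}]\label{korw}
There is a constant $C_{0}$ such that, for every $m\geq1$, some set $Q\subset\R^{m}$ of surface area at most $C_{0}\sqrt{m}$ tiles $\R^{m}$ by its $\Z^{m}$ translates.
\end{lemma}

We also need the following observation. Let $D$ be a $\Z^{n}$-periodic set that does not depend on $x_{n}$. Each unit segment parallel to $v_{n}$ meets $\partial B_{\sigma}$ once, and $\abs{N_{n}}=1/\sqrt{n}$ there. So
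\begin{equation}\label{piece}
\int_{[0,1)^{n}\cap D\cap\partial B_{\sigma}}dx=\sqrt{n}\,\P(X\in D),\qquad\forall\,\sigma\in\{-1,1\}^{n}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{listthm}]
Let $c_{0}\colonequals\min(1/100,(C_{0}+2)^{-2})$, and let $Q\subset\R^{m}$ be given by Lemma \ref{korw}. For $y\in\R^{m}$, let $z_{0}(y)\in(\Z/2\Z)^{m}$ be the residue of the point $p\in\Z^{m}$ with $2y\in Q+p$. Then $z_{0}$ is $\Z^{m}$-periodic, and it takes each of its $2^{m}$ values on sets of equal measure. Its jump set has area at most $C_{0}\sqrt{m}$ per unit cube. To get an even function on $\R^{n}$, define
$$z(x)\colonequals\begin{cases}z_{0}(x_{1},\ldots,x_{m}),&\text{if }\sin(2\pi x_{m+1})>0,\\ z_{0}(-x_{1},\ldots,-x_{m}),&\text{otherwise.}\end{cases}$$
The jump set of $z$ has area at most $C_{0}\sqrt{m}+2\leq\delta\sqrt{n}$ per unit cube.

Choose independent uniform vectors $\sigma^{z}\in\{-1,1\}^{n}$ for $z\in(\Z/2\Z)^{m}$. By Hoeffding's inequality, the probability that two of them have inner product exceeding $n/2$ in absolute value is at most $4^{m}e^{-n/8}<1$. Fix a choice for which this does not occur, and define
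$$f(x)\colonequals\sign\sin(\pi\ip{\sigma^{z(x)}}{x}).$$
Since $z$ is even and $\Z^{n}$-periodic, $\Omega\colonequals\{f=1\}$ is periodic. Its boundary consists of pieces of the hypersurfaces $\partial B_{\sigma^{z}}$, together with part of the jump set of $z$. By \eqref{piece}, $A(\Omega)\leq\sqrt{n}+\delta\sqrt{n}$. Part (i) holds by construction.

We prove (ii). For $k\in\R^{n}$, let $\bar{k}$ be the vector of its last $n-m-1$ coordinates. Two of the vectors $\sigma^{z}$ differ in at least $n/4>m+1$ coordinates, so the vectors $\bar{\sigma}^{z}$ are distinct. Let $L$ be the span of $\bar{k}_{1},\ldots,\bar{k}_{d}$. Some projection onto at most $d$ coordinates is injective on $L$, so $L$ contains at most $2^{d}$ sign vectors.

Condition on $X_{1},\ldots,X_{m+1}$, which determine $z=z(X)$. If $\bar{\sigma}^{z}\notin L$, there is a $y\in L^{\perp}$ with $\ip{\bar{\sigma}^{z}}{y}=1$. Translating the last $n-m-1$ coordinates by $y$ changes the sign of $f$, and it does not change $G(\ip{k_{1}}{X},\ldots,\ip{k_{d}}{X})$. So, the conditional expectation of their product is zero. The expectation in (ii) is therefore at most $\P(\bar{\sigma}^{z(X)}\in L)\leq2^{d-m}$ in absolute value.
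\end{proof}

\begin{prop}[\textbf{Sharpness}]\label{sharpprop}
There is a constant $c>0$ such that the following holds for all $0<\delta<c$ and all even $n\geq4/\delta^{2}$.
\begin{itemize}
\item[(a)] There is a periodic set with $A(\Omega)\leq(1+\delta)\sqrt{n}$ such that, for all $\theta$ and $\sigma$, the left side of \eqref{main1} at $R=1$ is at least $c\sqrt{\delta}$.
\item[(b)] There is a periodic set with $A(\Omega)\leq(1+\delta)\sqrt{n}$ such that, whenever the left side of \eqref{main1} at $R=1$ is at most $c$, the left side of \eqref{main2} is at least $cR\delta$ for all $1\leq R\leq1/\delta$.
\item[(c)] There is a periodic set with $A(\Omega)\leq\sqrt{n}+2$ such that the left side of \eqref{global} is at least $1/2$ for every $\sigma^{*}$.
\end{itemize}
\end{prop}
\begin{proof}
Fix orthogonal vectors $\tau,\tau'\in\{-1,1\}^{n}$.

(a) Let $\eta\colonequals\sqrt{\delta}$, which we may assume is at most $1/4$. Let
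$$f(x)\colonequals\sign\sin\big(\pi\ip{\tau}{x}+\eta\sin(2\pi\ip{\tau'}{x})\big).$$
Then $A(\Omega)=\sqrt{n}\int_{0}^{1}(1+4\eta^{2}\cos^{2}2\pi t)^{1/2}dt\leq(1+\delta)\sqrt{n}$.

Condition on $X$ and on the component of $Y$ orthogonal to $\tau$ and $\tau'$. Two independent standard Gaussians remain, $y=\ip{\tau}{Y}/\sqrt{n}$ and $t=\ip{\tau'}{Y}/\sqrt{n}$. As a function of $y$, the left side of the event in \eqref{main1} changes sign at $y(t)=y_{0}-(\eta/\pi)\sin(t_{0}+2\pi t)$, for some constants $t_{0}$ and $\abs{y_{0}}\leq1/2$. If the right side does not depend on $y$, the two sides differ with probability at least $c$. Otherwise, the right side changes sign on an arithmetic progression of spacing at least one, whose position is an affine function of $t$.

Let $\Delta(t)$ be the distance from $y(t)$ to this progression. Given $t$, the two sides differ with probability at least $c\min(\Delta(t),1)$. Taking a second difference removes the affine function, and $4\eta/\pi<1/2$. So
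$$\Delta(t)+2\Delta(t+1/2)+\Delta(t+1)\geq(4\eta/\pi)\abs{\sin(t_{0}+2\pi t)}.$$
Integrating over $t\in[0,1]$ proves (a).

For (b) and (c), let $1\leq\ell<n$ and define
$$D\colonequals\{x\colon\cos(2\pi(x_{1}+\cdots+x_{\ell}))>0\},\qquad\Omega\colonequals(B_{\tau}\cap D)\cup(B_{\tau'}\setminus D).$$
Then $\Omega$ is periodic, and $A(\Omega)\leq\sqrt{n}+2\sqrt{\ell}$ by \eqref{piece}.

(c) Take $\ell=1$. Each of the normal directions $\pm\tau/\sqrt{n}$ and $\pm\tau'/\sqrt{n}$ occurs on a surface of area $\sqrt{n}/2$. The squared distances from any vector to two orthogonal unit vectors sum to at least one. This proves (c).

(b) Take $\ell=\lfloor\delta^{2}n/4\rfloor$. Let $\rho(x)$ equal $\tau$ on $D$ and $\tau'$ elsewhere. As in \eqref{crofton}, $\P(\rho(X)\neq\rho(X+Y/\sqrt{n}))\leq\delta$.

Suppose $\abs{\ip{\sigma(x)}{\rho(x)}}\leq0.9n$. Then the joint density of $\ip{\sigma(x)}{Y}/\sqrt{n}$ and $\ip{\rho(x)}{Y}/\sqrt{n}$ is bounded below on $[0,2]^{2}$ by an absolute constant. So, the two corresponding square waves differ with probability at least an absolute constant $c_{1}$, whatever their phases are. By assumption, we get
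$$\P(\abs{\ip{\sigma(X)}{\rho(X)}}\leq0.9n)\leq(c+\delta)/c_{1}.$$

At $R=1/\delta$, the sum of the first $\ell$ coordinates moves by a Gaussian of variance between $1/8$ and $1/4$. So $\rho(X)\neq\rho(X+RY/\sqrt{n})$ with probability at least an absolute constant $c_{2}$. When this occurs and $\abs{\ip{\sigma}{\rho}}>0.9n$ at both points, the angle between the two values of $\sigma$ is at least $\pi/2-2\cos^{-1}(0.9)>1/2$. If $c$ is small, the left side of \eqref{main2} at $R=1/\delta$ is therefore at least an absolute constant. As in Lemma \ref{comparelemma}, this quantity is nondecreasing and subadditive in $R$. Part (b) follows.
\end{proof}

\section{Noise Stability Version}

We replace a noise stable set by a nearby level set of its smoothing, as in \cite{neeman14}. Only the zero level is antiperiodic, so an extra step is needed. Let $\Phi$ be the standard Gaussian distribution function.

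\begin{lemma}[\cite{bl96}]\label{bllemma}
Let $g\colon\R^{n}\to[0,1]$ be measurable and not almost everywhere constant, and let $\epsilon>0$. Then $x\mapsto\Phi^{-1}(\E g(x+\epsilon Y))$ is $(1/\epsilon)$-Lipschitz.
\end{lemma}

\begin{proof}[Proof of Corollary \ref{noisecor}]
Let $\eta\colonequals\epsilon\sqrt{n}$. We may assume that $\delta_{1}$ is smaller than a suitable absolute constant, since the conclusion is trivial otherwise. Define the smooth function $z$ by $\E f(x+\epsilon Y)=2\Phi(z(x))-1$, so that $z(x+v_{j})=-z(x)$. Let $S\colonequals\P(f(X)\neq f(X+\epsilon Y))\leq2\eta$.

Let $\alpha(t)$ be the area of $\{z=t\}$ per unit volume. Then $\alpha(t)=\alpha(-t)$. By Lemma \ref{bllemma} and the coarea formula,
\begin{equation}\label{coarea}
S\geq\E\Phi(-\abs{z(X)})\geq\epsilon\,\E\Phi(-\abs{z(X)})\vnorm{\nabla z(X)}_{2}=\epsilon\int_{\R}\Phi(-\abs{t})\alpha(t)dt.
\end{equation}
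Choose $a\geq1$ with $\Phi(-a)=\sqrt{\eta}$. We have $\int_{\R}\Phi(-\abs{t})dt=\sqrt{2/\pi}$, and the range $\abs{t}>a$ contributes at most $2\sqrt{\eta}$ to this integral. So, by the assumption on $S$ and Sard's theorem, $z$ has a regular value $t\in(0,a)$ with $\alpha(t)\leq(1+C\delta_{1})\sqrt{n}$. The first inequality of \eqref{coarea} also gives $\P(\abs{z(X)}\leq a)\leq2\sqrt{\eta}$.

For $b\in[0,2\pi)$, define
$$\chi_{b}(x)\colonequals\sign\sin(b+\pi(x_{1}+\cdots+x_{n})),\qquad f_{b}\colonequals\sign(z-t\chi_{b}).$$
The set $\Omega_{b}\colonequals\{f_{b}=1\}$ is antiperiodic. Its boundary lies in the union of $\{z=t,\,\chi_{b}=1\}$, $\{z=-t,\,\chi_{b}=-1\}$, and the part of the jump set of $\chi_{b}$ where $\abs{z}\leq t$. Averaging over $b$, we find a value of $b$ with
$$A(\Omega_{b})\leq\alpha(t)+\sqrt{n}\,\P(\abs{z(X)}\leq a)\leq(1+C\delta_{1})\sqrt{n}.$$
If $f(x)\neq\sign z(x)$, then $\P(f(x+\epsilon Y)\neq f(x))\geq1/2$. So
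$$\P(f(X)\neq f_{b}(X))\leq2S+\P(\abs{z(X)}\leq a)\leq C\delta_{1}.$$
Apply Theorem \ref{mainthm} to $\Omega_{b}$. Replacing $f_{b}$ by $f$ changes the left side of \eqref{main1} by at most $C\delta_{1}$, and it does not affect \eqref{main2}.
\end{proof}

\end{document}
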